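# The sharp threshold in the robust Corrádi–Hajnal and Hajnal–Szemerédi theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph on $n\in3\mathbb N$ vertices with $\delta(G)\ge 2n/3$, and let $G_p$ retain each edge of $G$ independently with probability $p$. Allen, Böttcher, Corsten, Davies, Jenssen, Morris, Roberts and Skokan proved that $G_p$ has a triangle factor with high probability once $p\ge C(\log n)^{1/3}n^{-2/3}$, for a large unspecified $C$. We show that every $C>9^{1/3}$ works and that no $C<9^{1/3}$ does. More generally, for every $r\ge3$ we find the optimal constant for $K_r$-factors under the exact Hajnal–Szemerédi condition. For hosts with no sparse set of $n/r$ vertices, we determine the sharp threshold of each individual host.

## 1 Introduction

A *$K_r$-factor* of a graph is a partition of its vertex set into $r$-cliques. Following [1], we call an $n$-vertex graph $G$ *$r$-full* if $r$ divides $n$ and $\delta(G)\ge(1-1/r)n$. Corrádi and Hajnal [2] for $r=3$, and Hajnal and Szemerédi [5] in general, proved that every $r$-full graph has a $K_r$-factor. For the random graph $G(n,p)$, Johansson, Kahn and Vu [9] showed that the threshold for a $K_r$-factor has order $(n^{1-r}\log n)^{1/\binom r2}$.

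These two results have a common strengthening. Let $G_p$ be the *random sparsification* of $G$, in which each edge survives independently with probability $p$. We write *whp* for "with probability tending to $1$ as $n\to\infty$". The following theorem is due to Allen et al. [1] for $r=3$ and to Pham, Sah, Sawhney and Simkin [20] for all $r$.

**Theorem 1.1** ([1, 20]). *For each $r\ge3$ there is $C$ such that, if $G$ is $r$-full and $p\ge C(n^{1-r}\log n)^{1/\binom r2}$, then whp $G_p$ has a $K_r$-factor.*

Both proofs need $C$ to be large. We determine its best value. Put
$$p_r(n)=\left(\frac{r^{r-1}\log n}{n^{r-1}}\right)^{1/\binom r2}.$$

**Theorem 1.2** (main result). *Let $r\ge3$ and $0<\varepsilon<1$.*

*(i) If $G$ is $r$-full and $p\ge(1+\varepsilon)p_r(n)$, then whp $G_p$ has a $K_r$-factor.*

*(ii) If $G$ is the complete $r$-partite graph with parts of size $n/r$ and $p\le(1-\varepsilon)p_r(n)$, then whp $G_p$ has no $K_r$-factor.*

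For triangles the optimal constant is therefore $9^{1/3}$, compared with $2^{1/3}$ when $G=K_n$.

Away from the extremal configurations we can locate the threshold of every host. Let $k(v)$ be the number of $r$-cliques of $G$ containing $v$, and define $p(G)$ by
$$\sum_{v\in V(G)}\exp\big(-p(G)^{\binom r2}k(v)\big)=1.$$

**Theorem 1.3.** *Let $r\ge3$, $\nu>0$ and $0<\varepsilon<1$. Let $G$ be an $r$-full graph in which every set of $n/r$ vertices spans at least $\nu n^2$ edges. If $p\ge(1+\varepsilon)p(G)$, then whp $G_p$ has a $K_r$-factor. If $p\le(1-\varepsilon)p(G)$, then whp some vertex lies in no $r$-clique of $G_p$.*

The hypothesis on $n/r$-sets holds, for example, when $\delta(G)\ge(1-1/r+2r\nu)n$. Section 8 shows that it cannot be dropped.

**Related work: sharp and robust thresholds.** The case $G=K_n$ of Theorem 1.3 follows from Kahn's sharp solution of Shamir's hypergraph matching problem [12] and the couplings of Riordan [22] and Heckel [6]. Hitting time versions for complete hosts are in [7, 13], and León and Liu [18] recently adapted Kahn's method to loose Hamilton cycles.

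For incomplete hosts, Krivelevich, Lee and Sudakov [17] proved a robust Dirac theorem. Johansson [10] obtained a hitting time version under a slightly stronger degree condition. The robust results on factors and hypergraph matchings in [11, 14, 15, 20] use spread measures and the theorem of Frankston, Kahn, Narayanan and Park [4], which loses a constant factor. To our knowledge, the optimal constant in Theorem 1.1 was not known for any $r\ge3$.

Our proof borrows several ideas.

- From [1] we take the scheme of enlarging a matching one edge at a time, while counting matchings that avoid prescribed vertices.
- From Kahn [12] we take the use of counts accurate to a factor $\mathrm e^{o(n)}$, their comparison with a Brégman-type bound (see also [3, 21]), and the idea of viewing a random sample of edges both forwards and backwards.
- The absorbers are of the kind used in [19, 23], and the decomposition into sparse sets and a remainder follows [16].

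The new step is an Insertion Lemma that lets us use absorbers at the sharp threshold. We also give a balancing argument for the extremal hosts that loses nothing in the constant.

**Organisation.** Section 2 collects tools and proves the lower bounds. Section 3 states our main technical theorem, on perfect matchings in random subhypergraphs, and reduces it to two propositions. Section 4 proves these using the Insertion Lemma, which is proved in Section 5. Section 6 constructs fractional clique factors. Section 7 deduces Theorems 1.2 and 1.3, and Section 8 contains concluding remarks.

## 2 Preliminaries

### 2.1 Notation

Throughout, $r\ge3$ is fixed, $r$ divides $n$, and $m=n/r$. Logarithms are natural. Asymptotic notation refers to a sequence of hosts with $n\to\infty$. We write $\alpha\ll\beta$ when $\alpha$ is a sufficiently small positive constant in terms of $\beta$.

We identify an $r$-uniform hypergraph (*$r$-graph*) $\mathcal H$ with its edge set, and $\mathcal H_q$ is its random sparsification. The $r$-cliques of $G$ form the $r$-graph $K_r(G)$.

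For a vertex $v$ and a vertex set $S$, put $\bar d(v,S)=|S\setminus N(v)|$, so a vertex counts as its own non-neighbour. If $G$ is $r$-full, then $\bar d(v,V(G))\le m$ for all $v$. Choosing vertices greedily gives $m^{r-1}\le k(v)\le n^{r-1}$.

### 2.2 Probabilistic tools

If $X$ is binomial with mean $\lambda$, then Chernoff's bounds give
$$\mathbb P[X\le\lambda/2]\le \mathrm e^{-\lambda/8},\qquad \mathbb P[X\ge2\lambda]\le \mathrm e^{-\lambda/3},\qquad \mathbb P[X\ge k]\le(\mathrm e\lambda/k)^k .$$
A sum of indicators whose successive conditional probabilities are at least (at most) $\gamma$ dominates (is dominated by) the corresponding binomial variable. We also use the inequalities of Azuma–Hoeffding, Harris and Janson; see [8].

**Theorem 2.1** (Riordan [22] for $r\ge4$, Heckel [6] for $r=3$). *There is $\varepsilon_r>0$ such that for $p\le n^{-2/r+\varepsilon_r}$ the following holds for some $q\sim p^{\binom r2}$. One can couple $G(n,p)$ with the binomial random $r$-graph $H_r(n,q)$ so that whp every edge of $H_r(n,q)$ spans a clique in $G(n,p)$.*

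Intersecting both random objects with $G$ shows that, in this range, whp $K_r(G)_q\subseteq K_r(G_p)$.

**Lemma 2.2.** *Fix $c>0$, and let $q\ge n^{1-r}\log n$ and $\kappa\ge1$. Let $\mathcal F$ be an $r$-graph in which every matching with fewer than $\kappa$ edges is disjoint from at least $c\kappa n^{r-1}$ edges. Then whp $\mathcal F_q$ has a matching of size $\kappa$.*

*Proof.* Reveal edges one at a time, always choosing an unrevealed edge disjoint from those found to be present. We can continue until we have $\kappa$ successes or have made $\lfloor c\kappa n^{r-1}\rfloor$ trials. That many trials give $\Omega(\kappa\log n)$ successes in expectation, so Chernoff's bound applies. ∎

### 2.3 Uncovered vertices

**Lemma 2.3.** *If $G$ is $r$-full, $0<\varepsilon<1$ is fixed and $p\le(1-\varepsilon)p(G)$, then whp some vertex lies in no $r$-clique of $G_p$.*

*Proof.* We may assume $p=(1-\varepsilon)p(G)$. Then $q:=p^{\binom r2}=\Theta(n^{1-r}\log n)$, and $\Lambda:=\sum_v\mathrm e^{-qk(v)}\ge n^{\Omega(1)}$. By Harris's inequality, $v$ is uncovered with probability at least $(1-q)^{k(v)}=(1-o(1))\mathrm e^{-qk(v)}$.

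Fix $u\ne v$. At least $k(u)+k(v)-n^{r-2}$ cliques meet $\{u,v\}$. For $2\le j<r$, the expected number of pairs of such cliques in $G_p$ sharing $j$ vertices is
$$O\big(n^{2r-j-1}p^{2\binom r2-\binom j2}\big)=n^{-(j-1)(1-j/r)+o(1)}=o(1).$$
By Janson's inequality, both $u$ and $v$ are uncovered with probability at most $(1+o(1))\mathrm e^{-qk(u)-qk(v)}$. Chebyshev's inequality completes the proof. ∎

This proves the second assertion of Theorem 1.3. It also proves Theorem 1.2(ii), where $k(v)=m^{r-1}$ and so $p(G)=p_r(n)$.

## 3 The main technical result and its proof overview

Fix $\mu>0$. Let $\mathcal H$ be an $r$-graph on $n$ vertices, whose vertex set is partitioned into *classes*. Two vertices are *linked* if at least $\mu n^{r-1}$ sets of $r-1$ vertices form an edge with each of them. The *type* of a set records its number of vertices in each class. An $r$-set is *admissible* if at least $\mu n^r$ edges have its type.

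**Definition 3.1.** We call $\mathcal H$ *$\mu$-good* if the following hold.

- **(G1)** There are edge weights $x_e\in[\mu n^{1-r},\mu^{-1}n^{1-r}]$ with $\sum_v\big|\sum_{e\ni v}x_e-1\big|=o(n)$.
- **(G2)** If an $(r-1)$-set lies in an edge, then at least $\mu n$ vertices extend it to an edge, and all such vertices lie in one class.
- **(G3)** For any two vertices of the same class, equal or not, at least $\mu n$ vertices are linked to both.
- **(G4)** If a matching leaves $h>0$ vertices uncovered, then these vertices contain at least $\mu h^r$ admissible sets.

**Theorem 3.2** (main technical theorem). *Fix $\mu,\varepsilon>0$. If $\mathcal H$ is $\mu$-good and $\sum_v\exp(-q\deg_{\mathcal H}(v))\le1$, then whp $\mathcal H_{(1+\varepsilon)q}$ has a perfect matching.*

The following notation is fixed until the end of Section 5. We may assume that $\varepsilon\le1$ and that the sum equals $1$. By (G3) all degrees are at least $\mu n^{r-1}$, so
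$$n^{1-r}\log n\le q\le\mu^{-1}n^{1-r}\log n .$$
Choose constants
$$\zeta\ll\eta,\tfrac1C\ll\gamma\ll\delta\ll\mu,\varepsilon,\tfrac1r,$$
and put $N=\lceil\delta n\log n\rceil$, $\ell=\lceil C\log n\rceil$ and $I=\lfloor6\zeta n\rfloor$. Then $I\ell\le\eta N$.

Let $\pi$ be the probability distribution on $\mathcal H$ proportional to the weights $x_e$. Since $\sum_ex_e=(1+o(1))m$, we have $\mu n^{-r}\le\pi(e)\le2r\mu^{-1}n^{-r}$.

Take $R_0=\mathcal H_{(1+\varepsilon/2)q}$ and, independently, independent samples $e_1,\dots,e_{2N},g_1,\dots,g_N$ from $\pi$. For $0\le i\le I$ put
$$W_i=(e_1,\dots,e_{N+i\ell}),\qquad R_i=R_0\cup\{g_1,\dots,g_{i\ell}\}.$$
Repeated terms of $W_i$ count as different edges. Call a sequence of edges *tame* if each vertex lies in at most $\log n$ of its terms and each pair of vertices lies in at most three.

**Lemma 3.3.** *Whp $R_0$ has minimum degree at least $\delta\log n$ and $W_I$ is tame. Moreover, there is a coupling under which whp $W_I\cup R_I\subseteq\mathcal H_{(1+\varepsilon)q}$.*

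*Proof.* Define $\theta$ by $(1-\theta)(1+\varepsilon/2)=1+\varepsilon/4$. Markov's inequality for $\theta^{\deg_{R_0}(v)}$ gives
$$\mathbb P[\deg_{R_0}(v)<\delta\log n]\le\theta^{-\delta\log n}\mathrm e^{-(1+\varepsilon/4)q\deg_{\mathcal H}(v)}\le n^{-\varepsilon\mu/8}\mathrm e^{-q\deg_{\mathcal H}(v)}.$$
These bounds sum to $o(1)$.

In $W_I$, a vertex has expected degree at most $(\log n)/100$, and a pair has expected degree $O(\log n/n)$. The third Chernoff bound gives tameness.

Finally, take a Poisson number of samples from $\pi$, with mean $4N$. Whp there are at least $3N$ of them. The edges $e$ occur among them independently, each with probability at most $4N\pi(e)\le\varepsilon q/2$. ∎

We count matchings in $W_i$, and use $R_i$ only to cover further vertices. For a vertex set $Z$, let $\Phi_i(a,b,Z)$ be the number of $a$-edge matchings $M$ in $W_i$ that have a *witness*. This is a $b$-edge matching $M'$ in $R_i$ such that $V(M)$, $V(M')$ and $Z$ are pairwise disjoint. We call the vertices of $Z$ *holes*. Normalise by
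$$\beta(a)=\frac{N^a\mathrm e^{-ra}}{a!},\qquad \phi_i(a,b,Z)=\frac{\Phi_i(a,b,Z)}{\beta(a)} .$$
These quantities are non-decreasing in $i$. Adding an edge to the witness shows that
$$\phi_i(a,b+1,Z\setminus g)\ge\phi_i(a,b,Z)\quad\text{whenever }g\in R_i\text{ and }g\subseteq Z.\tag{1}$$
Put $c=\mathrm e^{-r}/8$, $c_0=\mu c^{3r}$ and $a_0=\lceil(1-\zeta)m\rceil$.

**Proposition 3.4** (counting almost perfect matchings). *Whp $\phi_0(a_0,0,\emptyset)\ge\mathrm e^{-\eta n/2}$.*

**Proposition 3.5** (extending by one edge). *Whp the following holds for all $i,a,b$ with $i+5r+1\le I$, $a-3r\ge(1-\eta)m$ and $h:=n-r(a+b)>0$. If $\varphi:=c_0(h/n)^r\phi_i(a,b,\emptyset)$ is at least $\mathrm e^{-\eta n}$, then*
$$\phi_{i+5r+1}(a-3r,b+3r+1,\emptyset)\ge\varphi .$$

*Proof of Theorem 3.2.* Start from Proposition 3.4 and apply Proposition 3.5 a total of $J=m-a_0\le\zeta m$ times. Each application increases $a+b$ by one. We have $(5r+1)J\le I$ and $a_0-3rJ\ge(1-\eta)m$. The product of all the losses is
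$$\prod_{j=1}^Jc_0(j/m)^r\ge c_0^J\Big(\frac J{\mathrm em}\Big)^{rJ}\ge\mathrm e^{-\eta n/2},$$
so every application is legitimate. We end with $\Phi_i(a,b,\emptyset)>0$ and $a+b=m$. A counted matching and its witness form a perfect matching in $W_I\cup R_I$, and Lemma 3.3 finishes the proof. ∎

The key to Proposition 3.5 is that almost any edge of $\mathcal H$ can be added to the set of holes. Call $(i,a,b,Z)$ a *state* if $0\le i<I$, $(1-\eta)m\le a\le m$, $0\le b\le m$ and $|Z|\le2r^2$. There are at most $n^{3r^2}$ states. A state is *heavy* if $\phi_i(a,b,Z)\ge\mathrm e^{-\eta n}$. An edge $e\in\mathcal H$ is *insertable* for the state if
$$e\cap Z=\emptyset\qquad\text{and}\qquad\phi_{i+1}(a-1,b,Z\cup e)\ge c\,\phi_i(a,b,Z).$$

**Lemma 3.6** (Insertion Lemma). *Whp, for every heavy state, the non-insertable edges have $\pi$-measure at most $\gamma$. In particular there are at most $\gamma\mu^{-1}n^r$ of them.*

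Here is how we use it. Insertability does not depend on the edges of $R_0$ at a hole $z$, and there are at least $\delta\log n$ such edges. As $\gamma\ll\delta$, one of them overlaps many insertable edges in $r-1$ vertices. This lets us cover $z$ and move the hole to any of linearly many places. After moving $r$ holes and inserting an absorber, we have a positive proportion of all possible hole sets to choose from. A further $O(\log n)$ random edges then cover one of these sets.

## 4 Building the matching

### 4.1 Counting almost perfect matchings

We analyse the random greedy matching by the differential equation method [24].

*Proof of Proposition 3.4.* Implicit constants here may depend on $\mu$ and $\zeta$. For a vertex $v$ and a set $U$, let $d(v,U)$ be the total weight $\sum x_e$ of the edges $e\ni v$ with $e\setminus\{v\}\subseteq U$. Let $d_W(v,U)$ be the number of such edges in $W_0$.

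For $T\subseteq U$, the quantity $\sum_{v\in T}d_W(v,U)$ is a sum of $N$ independent variables in $[0,r]$, with mean $(1+o(1))\frac Nm\sum_{v\in T}d(v,U)$. By Hoeffding's inequality, it deviates from its mean by more than $N(\log n)^{-1/3}$ with probability $\mathrm e^{-\omega(n)}$. A union bound over the $3^n$ pairs $(T,U)$ shows that whp
$$\sum_{v\in U}\Big|\frac mNd_W(v,U)-d(v,U)\Big|=o(n)\quad\text{uniformly in }U.\tag{2}$$

Fix such a $W_0$. Start with all vertices uncovered. Repeatedly choose a uniformly random edge of $W_0$ inside the uncovered set, for $a_0$ steps. Let $U_j$ be the uncovered set after $j$ steps, and put
$$u_j=1-\frac jm,\qquad \epsilon_j(v)=d(v,U_j)-u_j^{r-1},\qquad\Delta_j=\frac1n\sum_v|\epsilon_j(v)|,$$
where the sum is over all vertices. We have $u_j\ge\zeta$ for $j<a_0$, and $\Delta_0=o(1)$ by (G1). Stop early if $\Delta_j>\zeta^r/3$.

Before stopping, (2) shows that the number of available edges is
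$$\big(u_j^r\pm(\Delta_j+o(1))\big)N.\tag{3}$$
It also shows that the probabilities $P_w$ of covering $w$ in the next step satisfy
$$\sum_{w\in U_j}\Big|P_w-\frac r{u_jn}\Big|=O(\Delta_j)+o(1).$$

For $w\in U_j\setminus\{v\}$, let $d_j(v,w)$ be the weight of those edges counted by $d(v,U_j)$ that contain $w$. These numbers are $O(1/n)$ and sum to $(r-1)d(v,U_j)$. Choosing $e$ decreases $d(v,U_j)$ by $\sum_{w\in e\setminus\{v\}}d_j(v,w)+O(n^{-2})$. The expected decrease is therefore
$$\frac{r(r-1)}{u_jn}\,d(v,U_j)+\frac{O(\Delta_j)+o(1)}n .$$
In the same step, $u_j^{r-1}$ decreases by $\frac{r(r-1)}{u_jn}u_j^{r-1}+O(n^{-2})$. So $\epsilon_j(v)$ changes by $O(1/n)$, and its expected change is $O(|\epsilon_j(v)|+\Delta_j+o(1))/n$.

By Azuma's inequality, whp the martingale parts of all the $\epsilon_j(v)$ stay below $n^{-1/3}$ in absolute value. Averaging over $v$ then gives
$$\Delta_j\le o(1)+\frac{O(1)}n\sum_{j'<j}\Delta_{j'} .$$
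Induction yields $\Delta_j=o(1)$ uniformly in $j$, so the process does not stop early.

By (3), each run with this behaviour has probability at most $\prod_{j<a_0}((1-o(1))u_j^rN)^{-1}$. Also $\prod_{j<a_0}u_j\ge a_0!/a_0^{a_0}\ge\mathrm e^{-a_0}$. Hence there are at least $\mathrm e^{-o(n)}N^{a_0}\mathrm e^{-ra_0}$ such runs. Each matching arises from at most $a_0!$ runs, so $\phi_0(a_0,0,\emptyset)\ge\mathrm e^{-o(n)}$. ∎

### 4.2 Extending almost perfect matchings

*Proof of Proposition 3.5.* We first move a single hole.

**Claim 4.1.** *Whp, for every heavy state $(i,a,b,Z)$ and every $z\in Z$, at least $\mu n/2$ vertices $w\notin Z$ in the class of $z$ satisfy*
$$\phi_{i+1}\big(a-1,b+1,(Z\setminus\{z\})\cup\{w\}\big)\ge c\,\phi_i(a,b,Z).$$

*Proof of Claim.* Fix the state and $z$. Condition on everything except the edges of $R_0$ at $z$. Witnesses avoid $Z$, so this determines whether the state is heavy and which edges are insertable.

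Call an edge $f\cup\{z\}$ of $\mathcal H$ *bad* if the $(r-1)$-set $f$ lies in fewer than $\mu n/2$ insertable edges. Suppose at most $\gamma\mu^{-1}n^r$ edges are non-insertable. By (G2), at most $2r\gamma\mu^{-2}n^{r-1}$ edges are bad. The number of bad edges in $R_0$ is then binomial with mean at most $4r\gamma\mu^{-3}\log n$. As $\gamma\ll\delta$, it reaches $\delta\log n$ with probability at most
$$(4\mathrm er\gamma\mu^{-3}/\delta)^{\delta\log n}\le n^{-4r^2}.$$

Take a union bound and apply Lemmas 3.3 and 3.6. Whp, for every heavy state and every $z\in Z$, some edge $f\cup\{z\}\in R_0$ is not bad. For each insertable edge $f\cup\{w\}$, insert it and then apply (1) with $g=f\cup\{z\}$. By (G2), $w$ lies in the class of $z$. ∎

An *absorber* for an $r$-set $Z$ is a sequence of $2r$ pairwise disjoint edges, avoiding $Z$, whose union with $Z$ has a perfect matching in $\mathcal H$.

**Claim 4.2.** *Every admissible set has at least $\alpha n^{2r^2}$ absorbers, where $\alpha=\alpha(\mu,r)>0$.*

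*Proof of Claim.* Let $Z=\{z_1,\dots,z_r\}$. Choose an edge $\{w_1,\dots,w_r\}$ with $w_k$ in the class of $z_k$ for all $k$. For each $k$, choose a vertex $y_k$ linked to both $z_k$ and $w_k$. Then choose an $(r-1)$-set $f_k$ forming an edge with each of $z_k,y_k$, and an $(r-1)$-set $f_k'$ forming an edge with each of $y_k,w_k$.

There are at least $\mu^{3r+1}n^{2r^2}$ choices, and $O(n^{2r^2-1})$ of them repeat a vertex or use one of $Z$. In the other cases the edges $f_k\cup\{y_k\}$ and $f_k'\cup\{w_k\}$ form an absorber. The required perfect matching consists of the edges $f_k\cup\{z_k\}$, $f_k'\cup\{y_k\}$ and $\{w_1,\dots,w_r\}$. Each absorber arises $O(1)$ times. ∎

Fix $i,a,b$ as in the proposition. Let $\mathcal F$ be the family of sequences of $2r+1$ disjoint edges of $\mathcal H$ whose union $Y$ satisfies
$$\phi_{i+3r}(a-3r,b+r,Y)\ge\varphi.\tag{4}$$

**Claim 4.3.** *If $\varphi\ge\mathrm e^{-\eta n}$ and the conclusions of Lemma 3.6 and Claim 4.1 hold, then $|\mathcal F|\ge\alpha'n^{r(2r+1)}$, where $\alpha'=\alpha'(\mu,r)>0$.*

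*Proof of Claim.* A matching counted by $\Phi_i(a,b,\emptyset)$, together with a witness, leaves $h$ vertices uncovered. By (G4) and averaging, some admissible $Z$ has
$$\phi_i(a,b,Z)\ge\mu(h/n)^r\phi_i(a,b,\emptyset)=c^{-3r}\varphi .$$
We make $3r$ steps, each losing at most a factor $c$, so every state we use is heavy.

Apply Claim 4.1 to the $r$ vertices of $Z$ in turn. This gives at least $(\mu n/2)^r/r!$ admissible sets $Z'$ with $\phi_{i+r}(a-r,b+r,Z')\ge c^{-2r}\varphi$.

Fix such a $Z'$. By Lemma 3.6, all but at most $2r\gamma\mu^{-1}n^{2r^2}\le\alpha n^{2r^2}/2$ sequences of $2r$ edges can be inserted one after another. So at least $\alpha n^{2r^2}/2$ absorbers of $Z'$ can be. For each of them, its union $Y$ with $Z'$ satisfies (4) and has a perfect matching in $\mathcal H$. Each $Y$ arises $O(1)$ times, and the claim follows. ∎

The family $\mathcal F$ is determined by $W_{i+3r}$ and $R_{i+3r}$. Condition on these, and suppose $|\mathcal F|\ge\alpha'n^{r(2r+1)}$. Then at least $\alpha'n^r/2$ edges each begin at least $\alpha'n^{2r^2}/2$ members of $\mathcal F$. The next $\ell$ samples $g_j$ miss all these edges with probability at most $(1-\mu\alpha'/2)^\ell\le n^{-4}$.

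Keep the members of $\mathcal F$ beginning with one edge that is hit. Repeat the argument for the later terms, halving $\alpha'$ and using $\ell$ new samples each time. With probability $1-O(n^{-4})$, some member of $\mathcal F$ lies entirely in $R_{i+5r+1}$. Then (4) and $2r+1$ applications of (1) give the desired inequality. A union bound over the at most $n^3$ triples $(i,a,b)$ completes the proof. ∎

## 5 Proof of the Insertion Lemma

### 5.1 Large families of matchings use most edges

The first step is deterministic. It takes the place of the entropy bounds in [1, 12], and its averaging over random orders is modelled on [3, 21].

**Lemma 5.1.** *Let $W$ be a tame sequence of edges with $N\le|W|\le(1+\eta)N$, and let $(1-\eta)m\le a\le m$. Let $\mathcal M$ be a family of at least $\mathrm e^{-\eta n}\beta(a)$ matchings of size $a$ in $W$. Then at most $\gamma|W|/4$ edges of $W$ lie in fewer than $a|\mathcal M|/(4|W|)$ members of $\mathcal M$.*

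*Proof.* Suppose the set $S$ of such edges has size $\sigma|W|$, with $\sigma>\gamma/4$. Give the edges of $S$ weight $1/2$ and all other edges weight $1$. The total weight is $Y=(1-\sigma/2)|W|$. Let $y(M)$ be the product of the weights in $M$. The average of $|M\cap S|$ over $\mathcal M$ is at most $\sigma a/4$, so by convexity
$$\sum_{M\in\mathcal M}y(M)\ge\mathrm e^{-\sigma a/4}|\mathcal M|.\tag{5}$$

Consider the process that repeatedly chooses an edge disjoint from all earlier ones, with probability proportional to its weight. Fix $M\in\mathcal M$ and order its edges uniformly at random. Let $Y_j$ be the total weight of the edges of $W$ that avoid the first $j$ edges of $M$. The probability that the first $a$ choices of the process form $M$ is
$$a!\,y(M)\,\mathbb E\prod_{j=0}^{a-1}Y_j^{-1}\ \ge\ a!\,y(M)\prod_{j=0}^{a-1}(\mathbb EY_j)^{-1},$$
by Jensen's inequality for $\exp$ and then for $\log$.

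An edge meeting $r$ different edges of $M$ contributes to $Y_j$ with probability at most $(1-j/a)^r$. Any other edge contains a vertex outside $V(M)$ or shares two vertices with an edge of $M$. By tameness there are at most $\eta n\log n+3\binom r2a\le(4\eta/\delta)Y$ such edges. Hence
$$\mathbb EY_j\le Y\big((1-j/a)^r+4\eta/\delta\big).$$

The integral $\int_0^1\log(u^r+\theta)\,du$ tends to $-r$ as $\theta\to0$. Since $\eta\ll\gamma,\delta$, we get $\prod_{j<a}\mathbb EY_j\le Y^a\mathrm e^{-ra+\gamma a/32}$. The probabilities above sum to at most $1$, so
$$\sum_{M\in\mathcal M}y(M)\le\frac{Y^a}{a!}\mathrm e^{-ra+\gamma a/32}\le\beta(a)\,\mathrm e^{-\sigma a/2+\eta a+\gamma a/32}.$$
With (5) this gives $|\mathcal M|\le\beta(a)\mathrm e^{-\gamma a/32+\eta a}<\mathrm e^{-\eta n}\beta(a)$, a contradiction. ∎

### 5.2 From sampled edges to all edges

Lemma 5.1 concerns only edges that have been sampled. We pass to all of $\mathcal H$ by reading $\ell$ consecutive samples in both directions.

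*Proof of Lemma 3.6.* Fix a state $(i,a,b,Z)$ and condition on $R_i$. Let $\mathcal M_j$ be the family of $a$-edge matchings in $(e_1,\dots,e_j)$ that have a $b$-edge witness in $R_i$ for the hole set $Z$. Put $\tau=a\Phi_i(a,b,Z)/(8N)$.

Consider the $\ell$ steps $j$ with $N+i\ell<j\le N+(i+1)\ell$. Call step $j$ *poor* if $e_j$ lies in fewer than $\tau$ members of $\mathcal M_j$. Let $P_j$ be the conditional probability of this given $e_1,\dots,e_{j-1}$.

*Forwards.* By Chernoff's bound, with probability at least $1-\mathrm e^{-\gamma\ell/8}$, either some $P_j$ is at most $\gamma$ or at least $\gamma\ell/2$ steps are poor.

*Backwards.* Let $E_j$ be the event that $(e_1,\dots,e_j)$ is tame, $|\mathcal M_j|\ge\mathrm e^{-\eta n}\beta(a)$, and $e_j$ lies in fewer than $a|\mathcal M_j|/(4j)$ members of $\mathcal M_j$.

Condition on the multiset $\{e_1,\dots,e_j\}$ and on all later samples. This determines $E_{j'}$ for every $j'>j$, and $e_j$ is a uniformly random member of the multiset. By Lemma 5.1, the conditional probability of $E_j$ is at most $\gamma/4$. So with probability at least $1-\mathrm e^{-\gamma\ell/12}$, fewer than $\gamma\ell/2$ of the events $E_j$ occur.

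Since $1/C\ll\gamma$, whp both conclusions hold for all states, and $W_I$ is tame. Consider a heavy state. If step $j$ is poor, then $E_j$ occurs, because $|\mathcal M_j|\ge\Phi_i(a,b,Z)$ and $j\le2N$. So fewer than $\gamma\ell/2$ steps are poor, and hence $P_j\le\gamma$ for some $j$.

It remains to check that every non-insertable $e$ would make this step poor if it were sampled as $e_j$. If $e$ meets $Z$, then it would lie in no member of $\mathcal M_j$. Otherwise, the number of members containing it would be at most
$$\Phi_{i+1}(a-1,b,Z\cup e)<c\,\frac{\beta(a-1)}{\beta(a)}\,\Phi_i(a,b,Z)=\tau .$$
Thus the non-insertable edges have $\pi$-measure at most $P_j\le\gamma$. ∎

This completes the proof of Theorem 3.2.

## 6 Fractional clique factors with bounded weights

To verify (G1), we need a fractional factor in which every clique has weight of the same order. As in [1, Section 7], we use duality and order the vertices by their dual weights.

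**Lemma 6.1.** *For $t\ge2$ and $\nu>0$ there is $\theta>0$ such that the following holds for large $m$. Let $F$ be a graph on $tm$ vertices with $\delta(F)\ge(t-1)m$, in which every $m$-set spans at least $\nu m^2$ edges. Then the $t$-cliques of $F$ can be given weights in $[\theta m^{1-t},\theta^{-1}m^{1-t}]$ that sum to $1$ at every vertex.*

*Proof.* We may assume $\nu\le1/2$. Choose $\theta\ll1/K\ll\nu,1/t$. Put
$$\lambda(v)=1-\theta m^{1-t}\deg_{K_t(F)}(v),\qquad\Lambda=\sum_v\lambda(v).$$
It suffices to find a random $t$-clique $Q$, taking no value with probability above $Km^{-t}$, such that $\mathbb P[v\in Q]=t\lambda(v)/\Lambda$ for all $v$. We then give each clique $Q'$ the weight $\theta m^{1-t}+(\Lambda/t)\mathbb P[Q=Q']$.

The vectors $(\mathbb P[v\in Q])_v$ arising from random cliques with this probability bound form a compact convex set. If the target vector lies outside it, some linear functional is larger at the target than everywhere on the set. Order the vertices by decreasing coefficient in this functional, and let $S_k$ consist of the first $k$ vertices.

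All our vectors have coordinate sum $t$, and $t\lambda(v)/\Lambda=(1+O_t(\theta))/m$. By summation by parts, we obtain a contradiction if we find such a $Q$ with
$$\mathbb E|Q\cap S_k|-\frac km\ \ge\ \frac{\nu}{32t^2}\min\Big\{\frac km,\,t-\frac km\Big\}\quad\text{for all }k.\tag{6}$$
Call the left-hand side the *excess* at $k$, and let $D$ be the distance from $k/m$ to the nearest integer.

Form $Q_0=\{v_1,\dots,v_t\}$ by choosing each $v_l$ uniformly among the first $\lceil m/2\rceil$ common neighbours of $v_1,\dots,v_{l-1}$. The $i$th common neighbour lies in $S_{(l-1)m+i}$. So for $k=(l-1)m+i$ with $0\le i\le m$ we have
$$\mathbb E|Q_0\cap S_k|\ge l-1+\min\{1,i/\lceil m/2\rceil\}.$$
Hence $Q_0$ has excess at least $D/2$.

For $1\le l<t$, form $Q_l$ in the same way, with one change. Choose $v_lv_{l+1}$ as a uniformly random edge among the first $\lfloor(1-\nu/2)m\rfloor$ common neighbours of $v_1,\dots,v_{l-1}$. These span at least $\nu m^2/3$ edges. The excess of $Q_l$ behaves as follows.

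- If $k/m\le l-1$ or $k/m\ge l+1$, it is non-negative, as for $Q_0$.
- If $l-1<k/m<l-\nu/2$, then $|Q_l\cap S_k|\ge l-1$, so the excess is at least $-2D/\nu$.
- If $l-\nu/2\le k/m\le l+1$, then $|Q_l\cap S_k|\ge l+1$. So the excess is non-negative, and it is at least $1/2$ when $|k/m-l|\le\nu/2$.

Let $Q$ equal $Q_l$ with probability $\nu/(16t)$ for each $1\le l<t$, and $Q_0$ otherwise. No clique has probability above $Km^{-t}$. The excess of $Q$ is at least $3D/8-D/(8t)\ge D/4$. It is also at least $\nu/(32t)$ when $k/m$ is within $\nu/2$ of one of $1,\dots,t-1$. These two bounds imply (6). ∎

## 7 Reduction

We now deduce the upper bounds in Theorems 1.2 and 1.3. Let $G$ be $r$-full, with vertex set $V$. It suffices to show that every sequence of hosts has a subsequence along which the conclusion holds, so we pass to subsequences freely.

Let $s$ be the largest integer such that, along some subsequence, $G$ has disjoint $m$-sets $A_1^0,\dots,A_s^0$ each spanning $o(n^2)$ edges. Pass to that subsequence. Let $B^0$ be the set of remaining vertices, so $|B^0|=tm$ with $t=r-s$. By maximality there is $\nu>0$ such that every $m$-subset of $B^0$ spans at least $\nu m^2$ edges.

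If $t=2$, we may further assume one of two alternatives. Either $B^0$ is the union of two $m$-sets $B_1^0,B_2^0$ joined by $o(n^2)$ edges, or every bisection of $B^0$ has at least $\nu m^2$ crossing edges. We call the first alternative the *split case*.

Since $\bar d(v,V)\le m$, only $o(n^2)$ non-edges leave each $A_j^0$. In the split case, only $o(n^2)$ non-edges lie inside each $B_k^0$.

Fix $\rho\ll\varepsilon,1/r$ and define
$$A_j=\{v:\bar d(v,A_j^0)\ge(1-\rho)m\}.$$
The set $B$ is defined as follows.

- In the split case, $B=B_1\cup B_2$, where $B_k=\{v:\bar d(v,B^0_{3-k})\ge(1-\rho)m\}$.
- In the other cases with $t\ge1$, $B=\{v:\bar d(v,A_j^0)\le\rho m\text{ for all }j\}$.
- If $t=0$, then $B=\emptyset$.

The sets $A_1,\dots,A_s,B$ are disjoint, as are $B_1,B_2$. Each differs in $o(n)$ vertices from the corresponding set with superscript $0$. So the set $X$ of remaining vertices has size $o(n)$.

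A vertex of $A_j$ has at most $2\rho m$ neighbours in $A_j$ and at most $2\rho m$ non-neighbours outside $A_j$. A vertex of $B$ has at most $2\rho m$ non-neighbours in each $A_j$. A vertex of $B_k$ has at most $2\rho m$ non-neighbours in $B_k$.

Put $\rho'=4r\rho$. The following therefore hold for every $S\subseteq V\setminus X$ with $|S|\le r+1$, even after $o(n)$ vertices have been deleted.

- **(E1)** If $S\cap A_j=\emptyset$, then $S$ has at least $(1-\rho')m$ common neighbours in $A_j$.
- **(E2)** If $|S\cap B|=l<t$, then $S$ has at least $(t-l-\rho')m$ common neighbours in $B$.
- **(E3)** In the split case, if $S\cap B\subseteq B_k$, then $S$ has at least $(1-\rho')m$ common neighbours in $B_k$.
- **(E4)** If $S\subseteq B$ and $|S|=t-1$, then the common neighbours of $S$ in $B$ span at least $\nu m^2/2$ edges.

The *parts* are $A_1,\dots,A_s$, each with *quota* $1$, and also $B$, with quota $t$, if $t\ge1$. Write $t_P$ for the quota of a part $P$. An $r$-clique is *balanced* if it has exactly $t_P$ vertices in each part $P$ and, in the split case, meets only one of $B_1,B_2$.

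A set $V'\subseteq V\setminus X$ is a *core* if $|V'\cap P|=t_Pm'$ for all parts $P$ and some $m'=m-o(n)$, and, in the split case, $|V'\cap B_1|$ is even.

**Lemma 7.1** (finding a core). *Let $q=(1+\varepsilon)m^{1-r}\log n$. Without revealing the status of any balanced clique, we can whp find a matching in $K_r(G)_q$ whose uncovered vertices form a core.*

**Lemma 7.2** (cores are good). *There is $\mu=\mu(r,\nu)>0$ such that the balanced cliques inside any core form a $\mu$-good $r$-graph with minimum degree at least $((1-\rho')m)^{r-1}$.*

*Proof of Theorems 1.2 and 1.3.* The lower bounds were proved in Section 2.3.

For Theorem 1.2(i), we may assume $p=(1+\varepsilon)p_r(n)$. By Theorem 2.1, it suffices to find a perfect matching in $K_r(G)_q$ for $q=(1+\varepsilon)m^{1-r}\log n$. Apply Lemma 7.1. The balanced cliques in the core are still present independently with probability $q$, and
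$$q\ge(1+\varepsilon/2)\frac{\log n}{((1-\rho')m)^{r-1}} .$$
By Lemma 7.2 and Theorem 3.2, whp they contain a perfect matching of the core.

Under the hypothesis of Theorem 1.3 we have $s=0$ and $t=r\ge3$. So $V$ is a core and every $r$-clique is balanced. By Lemma 7.2, $K_r(G)$ is $\mu$-good. Apply Theorem 3.2 with $q=p(G)^{\binom r2}$, and then Theorem 2.1. ∎

### 7.1 Finding a core

A vertex of $X$ may lie in only a few surviving cliques, and these may upset the balance between the parts. We will see that its non-neighbours in $A_j$ force enough edges inside $A_j$ to repair the damage.

*Proof of Lemma 7.1.* Call a clique *present* if it lies in $K_r(G)_q$. We reserve some present cliques first, and decide at the end which of them to use.

**Step 1: cliques that restore balance.** For distinct parts $P,P'$, a *transfer from $P$ to $P'$* is an $r$-clique with $t_P+1$ vertices in $P$, with $t_{P'}-1$ vertices in $P'$, and meeting all other quotas exactly. In the split case, a *crossing clique* has one vertex in each of $A_1,\dots,A_s,B_1,B_2$. Put
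$$Y_j=\{v\in X:\bar d(v,A_j^0)>\rho m\},$$
$$\kappa_{A_j}=\max\{0,\ |A_j|-m+\lfloor\rho|Y_j|/2\rfloor\},\qquad\kappa_B=\max\{0,\ |B|+|X|-tm\}.$$
All the $\kappa_P$ are $o(n)$. We reserve the following pairwise disjoint present cliques, in this order.

- (a) In the split case with $|B|\ge2m$, one crossing clique.
- (b) For the parts $A_j$ in increasing order of $\kappa_{A_j}$, a set of $\kappa_{A_j}$ transfers from $A_j$ to each other part. In the split case we reserve $\kappa_{A_j}$ transfers to $B$ meeting $B_1$, and as many meeting $B_2$.
- (c) If $t\ge1$, a set of $\kappa_B$ transfers from $B$ to each $A_j$.

These requests concern boundedly many disjoint families of cliques. We apply Lemma 2.2 to each family, restricted to the members that avoid earlier reservations. It remains to check its hypothesis.

For (a), say $|B_2|\ge m$. Each vertex of $B_1$ is its own non-neighbour, so it has a neighbour in $B_2$. By (E1) there are $\Omega(n^{r-1})$ crossing cliques.

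For (b), suppose $\kappa=\kappa_{A_j}\ge1$. Each $u\in A_j$ has at least $|A_j|-m+\bar d(u,X)$ neighbours in $A_j$. Each vertex of $Y_j$ has at least $\rho|A_j|/2$ non-neighbours in $A_j$. Hence
$$2e(A_j)\ge|A_j|\big(|A_j|-m+\rho|Y_j|/2\big)\ge\kappa|A_j|,$$
and so $e(A_j)\ge\kappa m/3$. By our choice of order, at most $r^2\kappa$ cliques are reserved before we finish with $A_j$. They meet at most $2\rho r^3\kappa m\le\kappa m/6$ edges of $G[A_j]$. By (E1)–(E3), each remaining edge extends to $\Omega(n^{r-2})$ transfers of the required kind that avoid all reserved vertices.

For (c), (E2) and (E4) give $\Omega(n^{t+1})$ copies of $K_{t+1}$ on unreserved vertices of $B$. By (E1), these extend to $\Omega(n^r)$ available transfers to each $A_j$. So whp Step 1 succeeds.

**Step 2: cliques at the vertices of $X$.** For $v\in X$ and a part $P$, a *$P$-clique at $v$* is an $r$-clique that contains $v$ and would meet every quota if $v$ were moved into $P$. For each $P$ these form a *family*, except that in the split case we divide the $B$-cliques into two families according to whether they meet $B_1$ or $B_2$.

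Process the vertices $v\in X$ in turn. Reveal all members of the families at $v$ that avoid the cliques reserved before $v$'s turn. From each family, reserve one present member if there is one. Cliques reserved for the same $v$ may overlap. No clique is revealed twice, and $o(n)$ vertices are reserved in total.

Fix $v\in X$. Put $a_j=\bar d(v,A_j^0)/m$ and $b=\bar d(v,B^0)/m$. Then $b+\sum_ja_j\le1$, and $a_j<1-\rho$ for all $j$. For $l\le t$, greedy counting gives at least
$$\frac{m^l}{l!}\prod_{i=0}^{l-1}(t-b-i)$$
copies of $K_l$ in $N(v)\cap B^0$. Only $o(n^2)$ non-edges join different sets among $A_1^0,\dots,A_s^0,B^0$. So we reveal at least $(w_P-o(1))m^{r-1}$ $P$-cliques at $v$, where
$$w_B=t\,\Pi\prod_j(1-a_j),\qquad w_{A_i}=(1-b)\,\Pi\prod_{j\ne i}(1-a_j),\qquad\Pi=\prod_{l=2}^t\Big(1-\frac bl\Big).$$
Here $t\Pi\ge1$ if $t\ge1$. If $t=0$, then $b=0$, $\Pi=1$ and $w_B=0$. A collection of at least $(w-o(1))m^{r-1}$ cliques has no present member with probability at most $n^{-(1+\varepsilon)w+o(1)}$.

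The *preferred* families at $v$ are those consisting of $B$-cliques if $t\ge1$, and all families if $t=0$. Call $v$ *flexible* if we reserve a clique from every preferred family.

We reveal at least $(\rho^r-o(1))m^{r-1}$ members of each preferred family. Outside the split case this follows from the formulae above. In the split case it holds because $v$ has more than $\rho m$ neighbours in each of $A_1^0,\dots,A_s^0,B_1^0,B_2^0$. So $v$ is inflexible with probability $n^{-\Omega(1)}$. By Markov's inequality, whp
$$\text{at most a }\rho/2\text{ proportion of each of }X,Y_1,\dots,Y_s\text{ is inflexible.}\tag{7}$$

**Claim 7.3.** *Whp every inflexible $v\in X$ has a reserved $B$-clique, or a reserved $A_j$-clique for some $j$ with $v\in Y_j$.*

*Proof of Claim.* Let $J=\{j:a_j>\rho\}$. If $J=\emptyset$ and $t\ge1$, then $w_B\ge(1-\rho)^r$. If $J=\emptyset$ and $t=0$, then every $w_{A_i}$ is at least $(1-\rho)^r$.

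Now suppose $J\ne\emptyset$, and put $a=\sum_{j\in J}a_j\le1-b$. We have
$$\prod_{j\in J}(1-a_j)\ge1-a\ge b,\qquad\sum_{i\in J}\prod_{j\in J\setminus\{i\}}(1-a_j)\ge\sum_{i\in J}(1-a+a_i)\ge1 .$$
Therefore
$$w_B+\sum_{i\in J}w_{A_i}\ \ge\ (1-\rho)^r\,\Pi\,\big(1+(t-1)b\big)\ \ge\ (1-\rho)^r .$$
The last inequality is trivial for $t=0$. For $t\ge1$, it holds because $\Pi\cdot(1+(t-1)b)$ is a log-concave function of $b\in[0,1]$ that equals $1$ at both ends.

As $(1+\varepsilon)(1-\rho)^r>1$, in every case $v$ violates the claim with probability $o(1/n)$. ∎

**Step 3: choosing the matching.** We assign each $v\in X$ to a part $P$ and use a reserved $P$-clique at $v$. The *surplus* $\sigma_P$ is $|P|-t_Pm$ plus the number of vertices assigned to $P$.

First assign the inflexible vertices according to Claim 7.3. By (7), at most $\lfloor\rho|Y_j|/2\rfloor$ of them go to $A_j$. If $t\ge1$, assign all flexible vertices to $B$. If $t=0$, assign them one at a time to parts whose current surplus is negative. Such a part exists, because the surpluses sum to minus the number of unassigned vertices.

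In the end the surpluses sum to zero, and $\sigma_P\le\kappa_P$ for every $P$. After removing the chosen cliques, $P$ has $t_P(m-|X|)+\sigma_P$ vertices left. Relative to the quotas, removing a transfer from $P$ to $P'$ moves one unit of surplus from $P$ to $P'$. We use the reserved transfers, from parts of positive surplus to parts of negative surplus, until every surplus is zero.

In the split case we may still need to change the parity of the number of uncovered vertices in $B_1$.

- If $X\ne\emptyset$, there is a flexible vertex by (7). Switch to its other reserved $B$-clique.
- If $X=\emptyset$ and $|B|\ge2m$, use the crossing clique as well.
- If $X=\emptyset$ and $|B|<2m$, we used some transfers to $B$. We may take all of them to meet $B_1$. Replace one by a transfer from the same part that meets $B_2$.

Each change keeps the surpluses at zero and flips the parity. The uncovered vertices now form a core, and no balanced clique has been revealed. ∎

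### 7.2 Cores are good

*Proof of Lemma 7.2.* Let $\mathcal H$ consist of the balanced cliques in a core $V'$, and use a prime to denote intersection with $V'$. The classes are $A_1',\dots,A_s'$ together with $B'$ if $t\ge1$. In the split case, $B'$ is replaced by the two classes $B_1',B_2'$. All implicit constants depend only on $r$ and $\nu$.

*Degrees.* Given a vertex, first choose the missing vertices in $B'$, using (E2) or (E3). Then choose those in the $A_j'$, using (E1). If $l$ vertices of $B'$ are missing, they can be chosen as an unordered set in at least $((1-\rho')m)^l$ ways. In the split case with $l=2$, each of $B_1',B_2'$ supplies half of this number. This gives the degree bound. The same count shows that each type occurring in $\mathcal H$ has $\Omega(n^r)$ edges.

*(G1).* We first assign weights $x'$ to certain $t$-subsets of $B^0$. If $t\ge2$ and we are not in the split case, apply Lemma 6.1 to $G[B^0]$. If $t\le1$, give every $t$-subset the weight $m^{1-t}$. In the split case, give this weight to every pair inside $B_1^0$ or $B_2^0$.

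Extend each weighted set by one vertex from each $A_j^0$ in all possible ways, and give each resulting $r$-set the weight $x'm^{-s}$. These weights are $\Theta(n^{1-r})$ and sum to $1-o(1)$ at every vertex. The weighted $r$-sets differ from $\mathcal H$ in $o(n^r)$ members. Keep the weights of those in $\mathcal H$, and give the other edges of $\mathcal H$ weight $m^{1-r}$. This proves (G1).

*(G2).* The type of an $(r-1)$-subset of an edge determines the class of the missing vertex. By (E1)–(E3) there are $\Omega(n)$ choices for that vertex.

*(G4).* A matching that leaves $h$ vertices uncovered leaves $t_Ph/r$ of them in each part $P$. In the split case it leaves an even number in each $B_k'$, and so at least $\max\{2,h/r\}$ in one of them. In every case, $\Omega(h^r)$ uncovered $r$-sets have the type of an edge.

*(G3).* By (E1)–(E3), any two vertices of the same $A_j'$ or the same $B_k'$ are linked. So are any two vertices of $B'$ when $t=1$.

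Let $t\ge3$ and $u,w\in B'$. Choose $t-3$ further vertices by (E2), and then an edge by (E4). This gives $\Omega(n^{t-1})$ copies of $K_{t-1}$ in $N(u)\cap N(w)\cap B'$. By (E1), $u$ and $w$ are linked.

It remains to treat $u,w\in B'$ when $t=2$ outside the split case. Let $\nu'\ll\nu$. By (E1), two vertices of $B'$ with at least $\nu'm$ common neighbours in $B'$ are linked. Suppose that fewer than $\nu'm$ vertices of $B'$ have that many common neighbours with $u$ and also with $w$.

Every vertex has at least $m-o(n)$ neighbours in $B'$. So, after possibly exchanging $u$ and $w$, there are sets $S\subseteq N(u)\cap B'$ and $T\subseteq B'$, both of size $\lfloor(1-\nu')m\rfloor$, such that each vertex of $T$ has fewer than $\nu'm$ neighbours in $S$. Each vertex of $T$ then has at most $3\nu'm$ non-neighbours outside $S$. Counting edges and non-edges between $T\cap S$ and $T\setminus S$ gives
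$$|T\cap S|\,|T\setminus S|\le4\nu'm^2 .$$
So one of these two sets has size $O(\nu'm)$. If it is $T\setminus S$, then $S$ spans $O(\nu'm^2)$ edges. If it is $T\cap S$, then $O(\nu'm^2)$ edges join $S$ to $B'\setminus S$. After changing $O(\nu'm)$ vertices, we obtain an $m$-subset or a bisection of $B^0$ that contradicts the choice of $\nu$. This proves (G3). ∎

## 8 Concluding remarks

**Extremal hosts.** Theorem 1.3 fails for some $3$-full graphs with a sparse $m$-set. Join an independent $m$-set $A$ completely to a set $B$ of size $2m$. Choose $T\subseteq B$ of size $\lfloor m/\log n\rfloor$ and make $B\setminus T$ a clique. Join each vertex of $T$ to exactly $m$ vertices of $B\setminus T$.

Every vertex lies in at least $(3/2-o(1))m^2$ triangles, so $p(G)\le(2/3+o(1))^{1/3}p_3(n)$. However, every triangle of a factor must meet $A$, and a vertex of $T$ lies in only $m^2$ such triangles. The second moment argument of Lemma 2.3, applied to $T$ and these triangles, shows that whp there is no factor at $p=(1-\varepsilon)p_3(n)$.

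**Shamir's problem.** The complete $r$-graph is $\mu$-good with a single class. So Sections 3–5 also give a proof of Kahn's theorem [12] that $H_r(n,q)$ whp has a perfect matching when $q\ge(1+\varepsilon)\log n/\binom{n-1}{r-1}$.

**The critical window.** We have not determined lower-order terms. Since every vertex of an $r$-full graph lies in at least $(n/r)^{r-1}$ cliques, the following question is natural.

**Problem 8.1.** *If $G$ is $r$-full and $p^{\binom r2}(n/r)^{r-1}-\log n\to\infty$, does $G_p$ whp have a $K_r$-factor?*

For the hosts in Theorem 1.3, one may also ask for a hitting time result like that of [7].
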